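\documentclass[11pt,letterpaper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Optimal Revenue Guarantees for Simplified Position Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\emph{Seek simplicity and distrust it.} \\\hspace*{\fill} -- Alfred North Whitehead
\end{quote}

\begin{abstract}
With a single bid per agent, the generalized second price (GSP) auction is known to collect, in pure Nash equilibrium, half of the VCG payments for all slots except the first. We ask how much can be guaranteed by any restriction of the bidding language that preserves the VCG outcome, and for which notions of equilibrium. With $m\geq 2$ contested slots, the optimal fraction is exactly $(m-1)/(2m-3)$ for pure, mixed, and correlated equilibria alike. It is attained, with probability one, by requiring only that bids be non-increasing from slot to slot. A single bid is too simple for this purpose: it admits correlated equilibria that collect a vanishing fraction, even in the standard pay-per-click auction without overbidding. For coarse correlated equilibria, no such restriction guarantees a constant fraction.
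\end{abstract}

\section{Introduction}

A designer who limits what agents can say also limits the equilibria they can reach. Sponsored search is the standard illustration. If agents bid separately on each slot, the Generalized Second Price (GSP) mechanism has an equilibrium with no revenue at all. Milgrom~\cite{Mil10} observed that this equilibrium disappears when each agent submits just one number.

D\"utting, Fischer, and Parkes~\cite{DFP11} asked whether such a simplification can preserve the outcome of the Vickrey-Clarke-Groves (VCG) mechanism without knowledge of the click-through rates, and at the same time protect revenue in every equilibrium. They proposed $\one$-GSP, in which an agent places the same bid on all slots. Their Theorem~2 states that each efficient pure Nash equilibrium of $\one$-GSP has revenue at least $R^-/2$, where $R^-$ is the sum of the VCG payments for all slots except the first. Lucier, Paes Leme, and Tardos~\cite{LPT12} obtained the same bound for all pure Nash equilibria of the standard pay-per-click auction, and showed that the constant $1/2$ is tight there. Both papers show that no positive fraction of the full VCG revenue is guaranteed, so the first slot has to be left out.

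Two questions remain. The bounds concern particular bidding languages, and a different language might do better. They also assume deterministic bids, whereas agents who meet repeatedly can randomize and can condition on common signals.

\paragraph{Our Contribution}
Let $m\geq 2$ be the number of slots for which there is competition, and let
\[
	\rho_m=\frac{m-1}{2m-3}>\frac12 .
\]
We show that $\rho_m$ is the optimal guarantee among all simplifications of GSP that preserve the VCG outcome, for pure, mixed, and correlated equilibria.

The guarantee is achieved by \emph{monotone GSP}, which accepts any non-increasing vector of bids. Every correlated equilibrium of this mechanism, efficient or not, has revenue at least $\rho_m R^-$ with probability one (Theorem~\ref{thm:main}). The same proof strengthens both earlier bounds for the mechanisms they were stated for. For $\one$-GSP and for the standard auction it gives $\rho_m R^-$ in every pure Nash equilibrium and, when values are distinct, in every efficient correlated equilibrium. Conversely, no simplification that preserves the VCG outcome guarantees more than $\rho_m R^-$, even in efficient pure Nash equilibria (Theorem~\ref{thm:optimal}).

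The additional expressiveness of monotone GSP matters. With $k$ slots, both $\one$-GSP and the standard auction have correlated equilibria with expected revenue $O(\log k/k)\cdot R^-$ (Theorem~\ref{thm:ce}), so the earlier bounds do not extend to all correlated equilibria with any constant. Correlation is essential for this failure: under a condition on ties for the last slot, every mixed Nash equilibrium of $\one$-GSP has expected revenue at least $R^-/18$ (Theorem~\ref{thm:mixed}). Finally, for coarse correlated equilibria, no simplification that preserves the VCG outcome guarantees a fraction above $2/(m(m-1))$ when $m\geq3$ (Theorem~\ref{thm:cce}). We do not claim that the bounds in these last three results are optimal.

\paragraph{Related Work}
Edelman, Ostrovsky, and Schwarz~\cite{EOS07} and Varian~\cite{Var07} showed that envy-free equilibria of the standard auction recover the VCG revenue. Caragiannis et al.~\cite{CKK15} bound its welfare loss in much larger classes of equilibria. For revenue, the closest results we know are those of~\cite{DFP11,LPT12}. The idea of paying for one VCG price with two consecutive bids is theirs, and Theorem~\ref{thm:optimal} borrows from \cite[Theorem~3]{DFP11} the idea of reusing messages that are needed for other type profiles. The bound of~\cite{LPT12} also allows reserve prices, which we do not consider.

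Non-increasing bids are not new. D\"utting, Fischer, and Parkes~\cite{DFP14} use them for a first-price position auction, and remark that they remove the zero-revenue equilibria of GSP. Aggarwal, Feldman, and Muthukrishnan~\cite{AFM06} study the special case of bids on a prefix of the slots.

Feldman, Lucier, and Nisan~\cite{FLN16} proved that correlated equilibria of the single-item first-price auction yield at least the second-highest value, and Ipsen and Skoulakis~\cite{IS26} treat approximate equilibria of that auction. From~\cite{FLN16} we take the device of deviating to just above the lowest possible winning bid. Deviations based on an independent sample of the other bids, which we use for Theorem~\ref{thm:mixed}, are familiar from welfare analyses such as~\cite{FFGL13}.

\section{Preliminaries}

There are $n$ agents and $k\leq n$ slots. A \emph{type profile} $\theta=(\beta,v)$ consists of click-through rates $\beta_1\geq\dots\geq\beta_k>0$ and values $v_i\geq 0$. Agent~$i$ values slot~$j$ at $\beta_jv_i$ and has quasilinear utility. The agents know~$\theta$ and the mechanism does not. We write $\Psi$ for the set of type profiles with strictly decreasing~$\beta$, and number the agents so that $v_1\geq\dots\geq v_n$.

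Let $m=\min(k,n-1)$, assume that $m\geq 2$, and put $\beta_{k+1}=0$. The \emph{position} of an agent is his slot if this is one of the first~$m$, and $m+1$ otherwise. Position $m+1$ thus stands for the last slot if $n=k$, and for no slot if $n>k$. In both cases it is worth $\beta_{m+1}v_i$ to agent~$i$.

The \emph{VCG outcome} assigns the slots efficiently and charges $r_j$ for position~$j$, where
\[
	d_j=(\beta_j-\beta_{j+1})\,v_{j+1},\qquad r_j=\sum_{q=j}^m d_q,\qquad r_{m+1}=0.
\]
Our benchmark is $R^-(\theta)=\sum_{j=2}^m r_j=\sum_{j=1}^m(j-1)d_j$. For $j<\ell\leq m+1$ we have
\begin{equation}\label{eq:sc}
	(\beta_j-\beta_\ell)\,v_i\geq r_j-r_\ell \qquad\text{if $i\leq j+1$,}
\end{equation}
and the reverse inequality if $i\geq\ell$. In particular, no agent prefers another position at its VCG price.

In the \emph{GSP mechanism}, agent~$i$ sends a message $x_i\in\reals_{\geq0}^k$ containing a bid for each slot. The slots are sold in the order $1,\dots,k$. Slot~$j$ goes to the highest bidder on~$j$ among the agents without a slot, and its price $p_j$ is the highest bid on~$j$ among those who then remain. Position $m+1$ has price $p_{m+1}=0$. Ties are broken by an arbitrary fixed priority order of the agents. A message profile is \emph{sorted} if agent~$j$ receives slot~$j$ for all $j\leq m$. For $\theta\in\Psi$ with $v_1>\dots>v_{m+1}$, sorted profiles are exactly those with an efficient assignment.

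Consider a random message profile $x$ with finite expected payments. It is a \emph{correlated equilibrium} if no agent~$i$ can increase his expected utility by sending $\varphi(x_i)$ instead of~$x_i$, for any measurable map $\varphi$ into his message space. It is a \emph{coarse correlated equilibrium} if this holds for all constant maps. A correlated equilibrium is a \emph{mixed Nash equilibrium} if the messages are independent, and a \emph{pure Nash equilibrium} if they are deterministic.

\section{Simplifications}

Following~\cite{Mil10,DFP11}, a \emph{simplification} of GSP restricts each agent~$i$ to a set $\hat X_i\subseteq\reals^k_{\geq 0}$ of messages. It is \emph{tight} if each of its pure Nash equilibria is one of GSP. It is \emph{Vickrey-preserving} if for every $\theta\in\Psi$ it has a pure Nash equilibrium with the VCG outcome.

Let $\alpha_1\geq\dots\geq\alpha_k>0$. We call \emph{$\alpha$-MGSP} the simplification that allows the messages
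\[
	x_i=(\alpha_1y_{i1},\dots,\alpha_ky_{ik})\qquad\text{with}\qquad y_{i1}\geq\dots\geq y_{ik}\geq0,
\]
and refer to the $y_{ij}$ as \emph{rates}. Requiring all rates of agent~$i$ to equal a single bid $b_i$ gives \emph{$\alpha$-GSP}. The standard pay-per-click auction is $\beta$-GSP. For $\one=(1,\dots,1)$ we obtain $\one$-GSP and \emph{monotone GSP}, that is, $\one$-MGSP. Neither of these two depends on~$\beta$.

The following is known for $\one$-GSP~\cite{DFP11}, and the argument carries over.

\begin{proposition}\label{prop:tight}
Monotone GSP and $\one$-GSP are tight and Vickrey-preserving.
\end{proposition}
\begin{proof}
Suppose that all agents other than~$i$ send non-increasing messages. Let $c_1\geq\dots\geq c_k$ be the winning bids when the auction is run without~$i$, with $c_k=0$ if nobody is left. Any message that wins slot~$j$ for agent~$i$ costs him~$c_j$. A constant bid slightly above $c_j$ wins a slot at least as good at the same price, and the constant bid~$0$ costs nothing. Thus every deviation in GSP is matched by a constant one, which proves tightness.

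For $\theta\in\Psi$ take the constant bids $b_1=r_1+1$, $b_{j+1}=r_j$ for $j\leq m$, and $b_i=0$ for $i>m+1$. The positive bids are strictly decreasing, and an agent $i\leq m+1$ bids~$0$ only if $v_i=0$. These bids therefore produce the VCG outcome. An agent who deviates and wins slot~$j$ pays at least $r_j$, so he does not gain.
\end{proof}

\section{Revenue in Equilibrium}

We first prove the guarantee and then show that no other bidding language improves on it.

\subsection{A Guarantee for Correlated Equilibria}

The condition on $\alpha$ in the following theorem holds for $\alpha=\one$ and for $\alpha=\beta$.

\begin{theorem}\label{thm:main}
Let $\theta=(\beta,v)$ and $\alpha$ be such that $\beta_j/\alpha_j$ is non-increasing in~$j$. Consider
\begin{enumerate}
	\item[(a)] a correlated equilibrium of $\alpha$-MGSP, or
	\item[(b)] a pure Nash equilibrium of $\alpha$-GSP, or
	\item[(c)] a correlated equilibrium of $\alpha$-GSP that is sorted with probability one.
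\end{enumerate}
Then, with probability one, $p_{j-1}+p_j\geq r_j$ for all $2\leq j\leq m$, and revenue is at least $\rho_m R^-(\theta)$.
\end{theorem}

Fix such an equilibrium. For $j\leq m$, let $w_j$ be the rate on slot~$j$ of the winner of that slot, and let $s_j$ be the essential infimum of~$w_j$. Put $P_j=\alpha_js_j$ for $j\leq m$ and $P_j=0$ for $j>m$. For $j<m$, the winner of slot $j+1$ takes part in the sale of slot~$j$ with a rate of at least $w_{j+1}$. Hence $w_j\geq w_{j+1}$ and $p_j\geq\alpha_jw_{j+1}$. It follows that $P_1\geq P_2\geq\cdots$ and that, with probability one,
\begin{equation}\label{eq:price}
	p_\ell\geq P_{\ell+1}\quad\text{for $\ell\leq m+1$,}\qquad\text{and}\qquad p_\ell\geq\alpha_\ell s_j\quad\text{for $\ell<j\leq m$.}
\end{equation}
The numbers $P_j$ need not come from a single realization of the bids. They nevertheless satisfy the constraints that one would derive for a pure equilibrium.

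\begin{lemma}\label{lem:key}
For every $j\leq m$ there is $\ell\in\{j+1,\dots,m+1\}$ with $P_j\geq r_j-r_\ell+P_{\ell+1}$.
\end{lemma}
\begin{proof}
We begin with case~(a). If the claim fails, there is $\gamma>0$ such that
\begin{equation}\label{eq:contra}
	P_j+2\gamma\leq r_j-r_\ell+P_{\ell+1}\qquad\text{for all $j<\ell\leq m+1$.}
\end{equation}
Choose $0<\epsilon\leq\gamma/\alpha_1$ such that $t=s_j+\epsilon$ is not an atom of $w_j$. Such an $\epsilon$ can be taken arbitrarily small. The event $E=\{w_j<t\}$ has positive probability. Say that agent~$i$ \emph{raises} if he replaces $y_{iq}$ by $\max(y_{iq},t)$ for all $q\leq j$ and keeps his other rates. The new rates are again non-increasing.

Suppose that an agent $i\leq j+1$ in position~$\ell$ raises. Until he wins a slot, the auction proceeds as before. So either his position and payment are unchanged, or he wins a slot $q<\ell$ with $q\leq j$ and $w_q\leq t$, at price $\alpha_qw_q$. The second alternative implies $w_j\leq t$, so up to a null set it occurs only on~$E$. It always occurs on $E$ if $\ell>j$.

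In the second alternative his utility is at least
\[
	h_i(q)=\beta_qv_i-\alpha_qt=\alpha_q\Bigl(\frac{\beta_q}{\alpha_q}v_i-t\Bigr).
\]
By \eqref{eq:contra} and \eqref{eq:sc} for $\ell=m+1$ we have $\alpha_jt\leq r_j\leq\beta_jv_i$. Both factors of $h_i(q)$ are thus non-negative and non-increasing for $q\leq j$, and so is~$h_i$. We obtain the following bounds on his gain on~$E$.
\begin{itemize}
	\item If $\ell>j$, the gain is at least $h_i(j)-\beta_\ell v_i+p_\ell\geq r_j-r_\ell-P_j-\alpha_j\epsilon+P_{\ell+1}\geq\gamma$, by \eqref{eq:sc}, \eqref{eq:price}, and \eqref{eq:contra}.
	\item If $\ell<j$, the gain is zero or at least $h_i(\ell)-\beta_\ell v_i+p_\ell\geq-\alpha_1\epsilon$, by \eqref{eq:price}.
	\item If $\ell=j$, the gain is zero or at least $p_j-\alpha_jt$.
\end{itemize}

Only the last case allows a large loss, and we control it by combining two deviations. Let $\kappa=j\alpha_1\epsilon$. Let $F\subseteq E$ be the event that $E$ holds and some agent $i\leq j+1$ in a position $\ell>j$ has $y_{ij}<s_j$.

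In the first deviation, agent~$i$ raises exactly when $y_{ij}<s_j$. The winner of slot~$j$ then almost surely does not raise. Summing the equilibrium conditions of agents $1,\dots,j+1$ gives
\[
	0\geq\gamma\Pr[F]-\kappa\Pr[E].
\]
In the second deviation, agent~$i$ always raises. At least one of the agents $1,\dots,j+1$ is in a position $\ell>j$, and on $E$ he gains at least~$\gamma$. On $E\setminus F$ this agent has $y_{ij}\geq s_j$, so $p_j\geq\alpha_js_j$ and the winner of slot~$j$ loses at most $\alpha_1\epsilon$. On $F$ that winner loses at most $\alpha_jt$. Summing again gives
\[
	0\geq(\gamma-\kappa)\Pr[E]-\alpha_jt\Pr[F].
\]
Since $\Pr[E]>0$, the two inequalities imply $\gamma-\kappa\leq\alpha_jt\kappa/\gamma$. This is false for small~$\epsilon$.

In cases (b) and (c), let agent~$i$ raise by replacing $b_i$ with $\max(b_i,t)$. This has the same effect on him as the deviation above. Indeed, the two messages agree on slots $1,\dots,j$, so the effects agree whenever he ends up in one of these slots. In case~(b) he always does, because $E$ is certain. In case~(c) the only agent who may not is agent $j+1$, who then keeps his position and payment under both deviations.
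\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that $P_j+P_{j+1}\geq r_j$ for all $j\leq m$, and use downward induction. Take $\ell$ from Lemma~\ref{lem:key}. If $\ell=m+1$, then $P_j\geq r_j$. Otherwise $P_{j+1}\geq P_\ell$, and the claim for $\ell$ yields
\[
	P_j+P_{j+1}\geq r_j-r_\ell+P_{\ell+1}+P_\ell\geq r_j.
\]
By \eqref{eq:price}, this proves the first assertion and shows that revenue is almost surely at least $S=P_2+\dots+P_m$. Since $P_2\geq S/(m-1)$,
\[
	R^-(\theta)\leq\sum_{j=2}^m(P_j+P_{j+1})=2S-P_2\leq\frac{2m-3}{m-1}\,S. \qedhere
\]
\end{proof}

\subsection{A Sense in which Monotone GSP is Optimal}

The next result applies to arbitrary message sets, which may differ between agents and need not be convex or closed under scaling.

\begin{theorem}\label{thm:optimal}
For every Vickrey-preserving simplification of GSP and every $\epsilon>0$, there are $\theta\in\Psi$ with $R^-(\theta)>0$ and an efficient pure Nash equilibrium with revenue at most $(\rho_m+\epsilon)R^-(\theta)$.
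\end{theorem}

The proof uses type profiles in which values fall very quickly. For a sorted message profile, write $W_j$ for the bid of agent~$j$ on slot~$j$.

\begin{lemma}\label{lem:steep}
For any numbering of the agents and any $d_1,\dots,d_m,\eta,D>0$, there is $\theta\in\Psi$ with $v_1>\dots>v_{m+1}>0$ and the given numbers $d_j$ such that the following holds in every sorted profile of GSP. Agents $i>m+1$ cannot gain by deviating. A deviation changes the utility of an agent $i\leq m+1$ by
\begin{enumerate}
	\item[(i)] at most $d_{i-1}+\eta+p_i-W_j$ if it gives him a slot $j<i$,
	\item[(ii)] zero if it leaves his position unchanged, and
	\item[(iii)] at most $p_i-D$ if it gives him a position $j>i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v_i=\Lambda^{m+1-i}$ for $i\leq m+1$ and $v_i=0$ otherwise. Put $\beta_j=\beta_{j+1}+d_j/v_{j+1}$ for $j\leq m$, with $\beta_k=1$ if $n=k$. For large $\Lambda$,
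\[
	(\beta_1-\beta_i)v_i=\sum_{j<i}d_j\Lambda^{j+1-i}\leq d_{i-1}+\eta \qquad\text{and}\qquad (\beta_i-\beta_{i+1})v_i=\Lambda d_i\geq D,
\]
for $2\leq i\leq m+1$ and for $i\leq m$, respectively. Until the deviating agent wins a slot or passes up his own, the auction proceeds as before. He therefore pays $W_j$ in case~(i) and $p_i$ in case~(ii). In case~(iii) his payment is non-negative. Agents $i>m+1$ have value zero and currently pay nothing.
\end{proof}

Now fix a Vickrey-preserving simplification and a numbering of the agents. By Lemma~\ref{lem:steep}, every vector $a$ with $a_1>\dots>a_m>0$ is the vector of VCG prices of a type profile whose efficient assignments are sorted. The simplification thus contains a sorted message profile $x^a$ with prices $a_1,\dots,a_m$. In $x^a$, agent~$j$ bids at least $a_j$ on slot~$j$, beats all later agents on that slot, and the highest of their bids on it is~$a_j$. Since message sets are chosen agent by agent, we may combine messages from different such profiles.

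\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $0<\eta<1$, $a_j=1+2(m+1-j)\eta$, and $a'_j=(m+1-j)\eta/m$. Let agents $1,\dots,m$ send their messages from $x^a$, and all others their messages from $x^{a'}$. The resulting profile is sorted, with $W_j\geq a_j\geq p_j$ for $j\leq m$ and $p_m\leq\eta$.

Apply Lemma~\ref{lem:steep} with $d_1=\dots=d_{m-2}=\eta$, $d_{m-1}=d_m=1$, and $D=a_1$. For $j<i$, the difference $W_j-p_i$ is at least $2\eta$ if $i<m$, and at least $1+\eta$ if $i\in\{m,m+1\}$. No agent can gain, so the profile is an efficient equilibrium. Its revenue is at most $(m-1)(1+2m\eta)+\eta$, while $R^-(\theta)\geq(m-2)+(m-1)$. The claim follows for small~$\eta$.
\end{proof}

Proposition~\ref{prop:tight} and Theorems~\ref{thm:main} and~\ref{thm:optimal} together determine the best guarantee of a Vickrey-preserving simplification. It equals $\rho_m$ for pure, mixed, and correlated equilibria, and monotone GSP attains it.

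\section{The Role of Correlation}

In monotone GSP an agent can compete harder for the top slots without changing his bids for the others. With a single bid he cannot. If he is unsure of his rank, bidding more may buy him a slot that is barely better and much more expensive. A correlating device can exploit this risk, and the restrictions in parts (b) and~(c) of Theorem~\ref{thm:main} cannot be dropped. The following theorem is proved in Appendix~\ref{app:ce}.

\begin{theorem}\label{thm:ce}
For all sufficiently large $k$ and $n=k$, there are $\theta\in\Psi$ with $R^-(\theta)>0$ and a correlated equilibrium of $\one$-GSP with expected revenue $O(\log k/k)\cdot R^-(\theta)$. The same holds for the standard auction $\beta$-GSP, with an equilibrium in which no agent bids above his value.
\end{theorem}

Independent randomization is far less harmful. Write $b_{(j)}$ for the $j$th highest bid. The proof of the next result is in Appendix~\ref{app:mixed}.

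\begin{theorem}\label{thm:mixed}
Consider a mixed Nash equilibrium of $\one$-GSP for a type profile~$\theta$. Assume that $n\leq k+1$, or that $b_{(k)}=b_{(k+1)}>0$ has probability zero. Then expected revenue is at least $R^-(\theta)/18$.
\end{theorem}

If agents cannot condition their deviations on their own bids, then no choice of bidding language gives a constant guarantee. We show this in Appendix~\ref{app:cce}.

\begin{theorem}\label{thm:cce}
Let $m\geq3$ and $\epsilon>0$. For every Vickrey-preserving simplification of GSP, there are $\theta\in\Psi$ with $R^-(\theta)>0$ and an efficient coarse correlated equilibrium with expected revenue at most
\[
	\Bigl(\frac{2}{m(m-1)}+\epsilon\Bigr)R^-(\theta).
\]
For $\one$-GSP and monotone GSP the bound improves to $\epsilon R^-(\theta)$.
\end{theorem}

\section{Conclusion and Future Work}

Once agents can correlate their bids, revenue in GSP is best protected by an intermediate degree of expressiveness. Unrestricted bids allow zero revenue, and a single bid allows a vanishing fraction of the benchmark. Non-increasing bids secure the largest fraction compatible with preserving the VCG outcome.

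For mixed Nash equilibria of $\one$-GSP, we have neither determined the best constant nor removed the condition on ties. For coarse correlated equilibria, we do not know whether some Vickrey-preserving simplification guarantees a positive fraction for each fixed $m\geq3$. Finally, Lemma~\ref{lem:key} relies on exact equilibrium conditions. A version for approximate equilibria and discrete bids, in the spirit of~\cite{IS26}, would give revenue guarantees for agents who learn to bid.

\appendix

\section{Proof of Theorem~\ref{thm:ce}}\label{app:ce}

We first treat $\one$-GSP. Let $M=k-3$, $A=(M-10)/2$, $T=\lceil2\log_2A\rceil$, and $y_t=10+3t$. Take $k$ so large that $y_T+2<A/4$, which implies $A>10$. There are $M$ \emph{strong} agents with value~$1$, one \emph{weak} agent with value $1/4$, and two \emph{minor} agents with value $2/A$. Let $\beta_{M+3}=1$ and
\[
	\beta_j-\beta_{j+1}=\begin{cases}
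		1/M+1/M^2 & \text{if $j\leq M-2$,}\\
		3+1/M^2 & \text{if $j=M-1$,}\\
		A & \text{if $j\in\{M,M+1\}$,}\\
		1 & \text{if $j=M+2$.}
	\end{cases}
\]
Then $\beta_1-\beta_M<4$ and $\beta_1-\beta_{M+3}<2A+5$.

In every profile that we use, the bids in decreasing order have the form
\[
	b_{(1)}=y+2,\quad b_{(j)}=y+\frac{M-j}{M}\ \ (2\leq j\leq M),\quad b_{(M+1)}=y-g,\quad b_{(M+2)}=1,\quad b_{(M+3)}=0,
\]
with $10\leq y\leq A$ and $2<g\leq3$. Draw a state from $\{*,0,1,\dots,T\}$, with probability proportional to $A$ for state~$*$ and to $2^t$ for state~$t$.
\begin{itemize}
	\item In state $0$ let $y=y_0$, and in state $*$ let $y=A$. In both, $g=3$. The strong agents take slots $1,\dots,M$ in uniformly random order, the minor agents take slots $M+1$ and $M+2$ in a fixed order, and the weak agent is last.
	\item In state $t\geq1$ let $y=y_t$ and $b_{(M+1)}=y_{t-1}+(M-J)/M$, where $J$ is independent and uniform on $\{2,\dots,M-1\}$. The strong agents take slots $1,\dots,M-1$ and $M+1$ in uniformly random order, the weak agent takes slot~$M$, and the minor agents are last.
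\end{itemize}
We claim that, given an agent's own bid, each alternative bid either never changes his slot or strictly lowers his expected utility. Note that an agent who moves down to slot~$q$ pays $p_q$, and an agent who moves up to slot~$q$ pays $b_{(q)}$.

Consider a strong agent, and let $U_j=\beta_j-p_j$. The differences $U_j-U_{j+1}$ equal $1/M^2$ for $j\leq M-2$, followed by $3-g+1/M^2$, $A-(y-g-1)$, $A-1$, and~$1$. All are positive, so moving down is always strictly worse. If he holds a slot $j\leq M$, then $j=M$ only if $g=3$. Moving up to slot~$q$ thus changes his utility by $(j-q)/M^2-(b_{(q)}-b_{(q+1)})$. This is negative, and less than $-1$ if $q=1$.

His only possible gain is from moving up from slot $M+1$ in a state $t+1$. This gain is less than $A+4=(M-2)/2$. His bid is then $y_t+(M-J)/M$, and he places this bid in exactly two situations. One is slot $J$ in state~$t$, with weight $2^t/M$. The other is slot $M+1$ in state $t+1$, with weight $2^{t+1}/(M(M-2))$. To move up in the second situation he must bid at least $y_{t+1}>y_t+2$, which puts him in slot~$1$ in the first. His weighted gain is therefore less than
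\[
	-\frac{2^t}{M}+\frac{M-2}{2}\cdot\frac{2^{t+1}}{M(M-2)}=0.
\]

Consider next the weak agent. In a state $t\geq1$, moving down loses at least $A/4$ in value and saves less than~$y_T$. Moving up gains less than~$1$ and costs more than~$2$. In states $0$ and $*$ he bids~$0$, and another bid changes his slot either in both states or in neither. In state~$*$, slot $M+2$ changes his utility by $-3/4$, and a higher slot changes it by less than $(2A+5)/4-(A-3)<-3/4$. In state~$0$ he gains less than $(2A+5)/4<3A/4$. As state~$*$ is $A$ times as likely as state~$0$, he loses in expectation.

A minor agent gains less than~$5$ in value from any move, and moving up to a slot $q\leq M+1$ increases his payment by at least~$6$. Moving from slot $M+3$ to slot $M+2$ gains $2/A$ and costs~$1$. Moving down from slot $M+1$ loses at least~$2$ and saves~$1$, and moving down from slot $M+2$ loses $2/A$ and saves nothing. This proves the claim, so the distribution is a correlated equilibrium.

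Each profile has revenue at most $M(y+1)+1$, and state~$*$ has probability at most $A/2^T\leq1/A$. Expected revenue is thus at most $M(y_T+2)+1=O(M\log M)$. On the other hand, $R^-(\theta)\geq(M-1)d_M=(M-1)A/4=\Omega(M^2)$.

For the standard auction, keep the distribution of bids and put $\beta'_j=1+\eta\beta_j$ and $v'_i=v_i/\eta$. This leaves all $d_j$, and hence the benchmark, unchanged. In $\beta'$-GSP every agent receives a slot, and the utility of agent~$i$ in slot~$j$ with next bid~$b$ is
\[
	\beta'_j(v'_i-b)=v_i/\eta+(\beta_jv_i-b)-\eta\beta_jb.
\]
The first term does not depend on the outcome, and the second is his utility in $\one$-GSP. The distribution has finite support, so only finitely many deviations have distinct effects. Those with any effect were shown to be strictly unprofitable, and they remain so for small~$\eta$. For small $\eta$, moreover, revenue at most doubles and all values exceed all bids. \qed

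\section{Proof of Theorem~\ref{thm:mixed}}\label{app:mixed}

Let $b$ be the equilibrium bid profile, $b'$ an independent copy, and $K>0$. As bids are independent, exchanging $b_a$ and $b'_a$ for all $a$ in a fixed set of agents preserves the distribution of $(b,b')$. We rank agents by their bids and break ties by priority.

Let $t_i=\min\{K,b'_1,\dots,b'_{i-1}\}$, and let agent~$i$ deviate to $\max\{b_i,t_i+\epsilon\}$. In the limit $\epsilon\to0$, he overtakes exactly those agents ranked above him who bid at most~$t_i$. His value and payment do not decrease, and his payment increases only if the new one is at most~$K$. By bounded convergence and the equilibrium conditions, the sum $V$ of the agents' expected increases in value is at most the sum $C$ of their expected increases in payment.

\paragraph{Payments}
Fix $0<u<K$. We show that the expected number of agents whose payment rises from at most $u$ to more than $u$ is at most~$3$. Integrating over $u$ then gives $C\leq3K$.

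Let $N_i$ be the number of bids above $u$ among the agents other than~$i$. If $N_i=0$, agent~$i$ cannot pay more than~$u$, and we put $X_i=\infty$. Otherwise let $X_i$ be the bid of rank $\min(N_i,k)$ among these agents. Agent~$i$ pays more than $u$ exactly when he outranks this bid. His payment can thus cross $u$ only if he is ranked below it and $b_i\leq X_i\leq t_i$.

Let $N$ be the number of all bids above~$u$. First consider agents with $b_i=X_i$. If $N\leq k+1$, such an agent has the lowest-ranked bid above~$u$, so there is at most one. If $N\geq k+2$, such an agent has no slot and ties with $b_{(k)}>0$, which has probability zero by assumption.

For the other agents, neither $X_i$ nor $t_i$ depends on $b_i$ or $b'_i$, so
\[
	\Pr[b_i<X_i\leq t_i]=\Pr[b'_i<X_i\leq t_i].
\]
The event on the right implies that $i$ is the smallest index with $b'_i<X_i$. Each finite $X_i$ equals $b_{(c)}$ or $b_{(c-1)}$, where $c=\min(N,k+1)$. The event therefore occurs for at most two agents, which completes the bound.

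\paragraph{Values}
Fix $q\leq m$. Let $I$ be the smallest index of an agent who is not among the top~$q$ under~$b$. Then $I\leq q+1$. Call $(b,b')$ \emph{good} if $b_{(q)}\leq K$ and $b'_a\geq b_{(q)}$ for all $a<I$. Call it \emph{bad} if $b_{(q)}\leq K$ and it is not good. In a good pair, the deviation of agent~$I$ takes him into the top~$q$. His increase in value then includes the term $(\beta_q-\beta_{q+1})v_I\geq d_q$.

We claim that bad pairs are at most twice as likely as good pairs. Let $z$ be the agent of rank $q+1$ under~$b$, and distinguish two kinds of bad pairs.

In the first kind, some agent $a<I$ would rank below~$z$ if he bid $b'_a$. Take the smallest such~$a$, and exchange $b_a$ and~$b'_a$. Agent $z$ then replaces $a$ in the top~$q$, the new $q$th highest bid is $b_z\leq K$, and the new value of $I$ is~$a$. Each agent $c<a$ has $b'_c\geq b_z$, so the new pair is good.

In the second kind, every agent $a<I$ would outrank~$z$ if he bid $b'_a$. Exchange $b_a$ and $b'_a$ for all $a<I$. The set of the top $q$ agents is unchanged, and so is~$I$. The new $q$th highest bid is at most
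\[
	\min_{a<I}b'_a<b_{(q)}\leq\min_{a<I}b_a,
\]
where all bids are those before the exchange. The new pair is again good.

For each kind, the set of exchanged coordinates can be read off from the new value of~$I$. Both maps are therefore injective and preserve probability, which proves the claim. A pair is thus good with probability at least $\Pr[b_{(q)}\leq K]/3$. Summing over $q$ gives
\[
	\frac13\sum_{q=1}^m d_q\Pr[b_{(q)}\leq K]\leq V\leq C\leq3K.
\]
Since $b_{(q)}\leq b_{(j)}$ for $q\geq j$, it follows that $r_j\Pr[b_{(j)}\leq K]\leq9K$ for all $K>0$. If $r_j>0$, then
\[
	\E[b_{(j)}]\geq\int_0^{r_j/9}\Bigl(1-\frac{9K}{r_j}\Bigr)\,dK=\frac{r_j}{18}.
\]
Revenue is at least $b_{(2)}+\dots+b_{(m)}$, and the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:cce}}\label{app:cce}

Call slot $j\leq m$ \emph{free} for agent~$i$ if there is a bound $s$ such that $\hat X_i$ contains messages with bids at most~$s$ on all earlier slots and arbitrarily high bids on slot~$j$. Choose a maximal matching of slots to agents for whom they are free. Number the agents so that each matched slot~$j$ is matched to agent~$j$, and let $s\geq1$ be a common bound for the matched pairs. We use Lemma~\ref{lem:steep} and the profiles $x^a$ defined after it.

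\paragraph{Case 1: Slots $3,\dots,m$ are all matched}
Let $L>s+1$. Agents $1$ and~$2$ send their messages from a profile $x^a$ with all prices in $[L,L+1]$. Each agent $j\in\{3,\dots,m\}$ bids at least $L$ on slot~$j$ and at most $s$ on earlier slots. The other agents send their messages from a profile $x^{a'}$ with $a'_1\leq s$. The result is sorted, with $W_j\geq L$ for all~$j$, $p_1\leq L+1$, and $p_j\leq s$ for $j\geq2$.

By Lemma~\ref{lem:steep} with $d_j=L-s-1$ for all~$j$, $\eta=1$, and $D=L+1$, this profile is a pure Nash equilibrium. Its revenue is at most $L+1+ms$, while $R^-(\theta)=(L-s-1)\,m(m-1)/2$. The claim follows for large~$L$.

\paragraph{Case 2: Some slot $h\in\{3,\dots,m\}$ is unmatched}
This case applies to $\one$-GSP and monotone GSP, where only slot~$1$ is free. As $n>m$, we may complete the numbering so that agent~$h$ is unmatched. By maximality, every slot that is free for agent~$h$ is matched. In particular, slot~$h$ is not free for him.

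Let $0<\eta\leq1/2$, $d_{h-1}=1$, and $d_j=\eta$ for $j\neq h-1$. For $U\geq 0$ define a price vector $a(U)$ by $a(U)_j=U+2(m+1-j)$, and let $c=a(0)$. We construct bounds $0=U_0\leq U_1\leq\dots\leq U_h$ and some rare profiles. For $j=1,\dots,h$ proceed as follows.
\begin{itemize}
	\item If slot~$j$ is not free for agent~$h$, choose $U_j\geq U_{j-1}$ such that every message in $\hat X_h$ with bids at most $U_{j-1}$ on all earlier slots has a bid at most $U_j$ on slot~$j$.
	\item If slot~$j$ is free for agent~$h$, then $j<h$ and the slot is also free for agent~$j$. Put $a=a(U_{j-1}+s)$ and $\pi_j=\eta/(ma_1)$. Define a profile $z^j$ in which agents before $j$ send their messages from $x^a$, and agents after $j$ send their messages from $x^c$. Agent~$j$ bids at most $s$ on earlier slots, and on slot~$j$ he bids an amount of at least $\max\{a_j,\,c_h+2+1/\pi_j\}$. Let $U_j$ be this amount.
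\end{itemize}
Finally, put $a=a(U_h)$, $z^*=x^a$, and $\pi_*=\eta/(ma_1)$.

Each profile $z^j$ is sorted. With $a$ as in its definition, it has $W_q\geq a_q\geq p_q$ for $q\leq j$, $W_q\geq c_q$ for $q>j$, and $p_q=c_q$ for $q\geq j$. Hence all rare profiles, including $z^*$, satisfy $W_q-p_i\geq2$ for $q<i\leq m+1$.

Play each $z^j$ with probability $\pi_j$ and $z^*$ with probability $\pi_*$. These probabilities sum to at most~$\eta$. With the remaining probability play $x^{\eta c}$, which satisfies $W_q-p_i\geq2\eta$ for $q<i\leq m+1$. Take $\theta$ from Lemma~\ref{lem:steep}, with $D$ exceeding all prices in these profiles by at least $1/\pi_*$. All rare profiles are then pure Nash equilibria. In $x^{\eta c}$ only agent~$h$ can gain, and he gains at most~$1$.

Now let agent~$h$ deviate to a fixed message. Suppose first that his bid on slot~$j$ is at most $U_j$ for all $j\leq h$. In $z^*$ he then wins none of the slots $1,\dots,h$, and loses at least $1/\pi_*$.

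Otherwise, let $j\leq h$ be the first slot on which he bids more than~$U_j$. By construction this slot is free for him. In $z^j$ he loses all earlier slots and wins slot~$j$, so his utility changes by at most $1+\eta+c_h-U_j\leq-1/\pi_j$.

In both cases the expected loss in one rare profile is at least~$1$, which outweighs his gain in $x^{\eta c}$. The distribution is therefore a coarse correlated equilibrium, and it is efficient because all its profiles are sorted. Each of the at most $m$ rare profiles contributes at most $\eta$ to expected revenue, and $x^{\eta c}$ contributes at most $2m^2\eta$. Since $R^-(\theta)\geq h-2\geq1$, expected revenue is at most $\epsilon R^-(\theta)$ for small~$\eta$. \qed

\end{document}
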